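\documentclass[12pt]{amsart}
\usepackage{latexsym,amsmath,amssymb,amsthm}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{cor}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[subsection]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[subsection]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\mc}{\mathcal}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\Sp}{\operatorname{Spec}}

\begin{document}

\title[Wild group actions modulo $p^2$]{The least dimension of a wild group action which lifts modulo $p^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a faithful action of a finite group on a smooth variety of characteristic $p\geq 5$ which lifts modulo $p^2$ is tame if the dimension is less than $p-3$, and that this bound is optimal for every such $p$. We deduce Kodaira vanishing, in the same range of dimensions, for liftable varieties with possibly wild quotient singularities in codimension at least $3$.
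\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be an algebraically closed field of characteristic $p\geq 5$, let $W_2=W(k)/p^2$, and let a finite group $G$ act faithfully on a smooth variety $X/k$ of dimension $d$. The action is \emph{tame} if all stabilizers have order prime to $p$, and \emph{wild} otherwise. This note determines the dimensions in which a wild action can lift to an action on a smooth $W_2$--scheme. They are exactly the dimensions
\[
d\geq p-3.
\]
More precisely, in a liftable action an element of order $p$ has a Jordan block of size at least $p-3$ on the tangent space at each of its fixed points (\ref{main}). Equality holds for the cyclic permutation of the marked points on the moduli space $M_{0,p}$.

The answer was known for curves. A wild action on a curve does not lift to $W_2$ when $p\geq 5$ (\cite{Nak}, see also \cite{B-M} and \cite{Gar}), although actions of $\Z/p$ lift after adjoining a $p$--th root of unity $\zeta$ (\cite{OSS}). Related questions on lifting curves with automorphisms to rings of finite characteristic are raised by Cornelissen in (\cite{Leiden}, section 3). In higher dimension, the results we know of concern linear and projective linear actions. A non--trivial linear representation of $\Z/p$ lifts to $W_2$ only in dimension at least $p-1$ (see \cite{The}), and the lattice $\Z[\zeta]$ gives a liftable wild action on $\mathbb{P}^{p-2}$. A wild action cannot in general be linearized, even formally, and the true threshold is smaller than both of these numbers. For $p=5$ our extremal example is the action on the quintic del Pezzo surface, which Totaro has used to construct singularities that are not Cohen--Macaulay (\cite{Tot}).

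Section 2 contains an obstruction to lifting, expressed in terms of coordinates with rational weights. Section 3 collects some facts about graded nilpotent operators. We use them in section 4 to construct weighted coordinates for a possibly non--linear automorphism of order $p$, and this is the main step. The bound and its optimality are proved in section 5. In section 6 we apply the bound to Kodaira vanishing on varieties with quotient singularities.

\section{An obstruction to lifting}

Throughout, $R$ is a power series ring over $k$ in $d$ variables, with maximal ideal $\m$. If $\sigma$ is a $k$--algebra automorphism of $R$, we write $\delta=\sigma-1$. This is a $k$--linear operator which preserves every power of $\m$.

By \emph{weighted coordinates} we mean a regular system of parameters $x_1,\dots,x_d$ together with positive rational numbers $w_i=\wt(x_i)$. The weight of a monomial $x^\alpha$ is $\sum \alpha_iw_i$, and the weight of a non--zero series is the least weight of a monomial occurring in it. We put $\wt(0)=\infty$. The coordinates are \emph{adapted} to $\sigma$ if $\wt(\delta x_i)\geq w_i+1$ for all $i$.

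Let $\mc O$ be a complete discrete valuation ring of characteristic $0$ with residue field $k$, uniformizer $\varpi$, and absolute ramification index $e$. Put $\Lambda=\mc O/\varpi^{e+1}$. Thus $p\neq 0$ in $\Lambda$, and $\Lambda=W_2$ when $e=1$. We say that an automorphism $\sigma$ of order $p$ \emph{lifts to} $\Lambda$ if it is the reduction of a $\Lambda$--algebra automorphism $\tilde\sigma$ of a power series ring $\widetilde R$ over $\Lambda$ with $\tilde\sigma^p=1$.

\begin{thm}\label{obstruction}
Let $\sigma$ be an automorphism of $R$ of order $p$ which lifts to $\Lambda$. If there are weighted coordinates adapted to $\sigma$ with all weights at most $w$, then
\begin{equation}
e(w+1)\geq p-1.
\end{equation}
\end{thm}

The proof is a weighted form of the classical argument that congruence subgroups have no torsion (compare \cite{Laz}).

\begin{proof}
The number $m=\min_i(\wt(\delta x_i)-w_i)$ is at least $1$, and it is finite because $\sigma\neq 1$. After dividing all weights by $m$, the coordinates are still adapted and the weights are still at most $w$. So we may assume that $\wt(\delta x_1)=w_1+1$.

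Lift the $x_i$ to $\widetilde R$, so that $\widetilde R=\Lambda[[x_1,\dots,x_d]]$. For $0\neq c\in\Lambda$, let $v(c)\in\{0,\dots,e\}$ be its $\varpi$--adic order. Let $\widetilde F^t$ be the ideal of series $\sum c_\alpha x^\alpha$ such that
\begin{equation}
(w+1)v(c_\alpha)+\wt(x^\alpha)\geq t\quad\text{whenever } c_\alpha\neq 0.
\end{equation}
Then $\widetilde F^t\widetilde F^{t'}\subset\widetilde F^{t+t'}$. Put $\tilde\delta=\tilde\sigma-1$. Any monomial of weight less than $w_i+1$ has coefficient divisible by $\varpi$ in $\tilde\delta x_i$, and $w\geq w_i$. Hence $\tilde\delta x_i\in\widetilde F^{w_i+1}$. Expanding $\tilde\sigma(x^\alpha)=\prod(x_i+\tilde\delta x_i)^{\alpha_i}$ and using the continuity of $\tilde\sigma$, we obtain
\begin{equation}\label{raises}
\tilde\delta(\widetilde F^t)\subset\widetilde F^{t+1}\quad\text{for all } t.
\end{equation}

The relation $(1+\tilde\delta)^p=1$ gives
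\begin{equation}
py=-\tilde\delta^{\,p}x_1,\qquad\text{where}\quad y=\sum_{j=1}^{p-1}\frac1p\binom pj\tilde\delta^{\,j}x_1.
\end{equation}
By (\ref{raises}), we have $py\in\widetilde F^{w_1+p}$ and $y\equiv\tilde\delta x_1$ modulo $\widetilde F^{w_1+2}$. The second statement shows that the image of $y$ in $R$ has weight exactly $w_1+1$. So some monomial of weight $w_1+1$ has a unit coefficient in $y$. Its coefficient in $py$ is non--zero of order $e$, and the first statement gives $e(w+1)+w_1+1\geq w_1+p$.
\end{proof}

\section{Balanced modules}

To apply (\ref{obstruction}) we need adapted coordinates with small weights. They will be built one order at a time, and the facts in this section control the terms which cannot be removed at a given order.

\begin{defn}
(i). A \emph{graded module} is a finite dimensional $\Q$--graded $k$--vector space with an endomorphism $N$ of degree $1$ such that $N^p=0$. On tensor products and symmetric powers, $N$ acts by the Leibniz rule. These are again graded modules, since $k$ has characteristic $p$.

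\noindent (ii). The \emph{string} of length $m\leq p$ and \emph{center} $c$ is the graded module with basis $f_0,\dots,f_{m-1}$, where $f_i$ has degree $c-\frac{m-1}{2}+i$ and $Nf_i=f_{i+1}$. Here $f_i=0$ for $i\geq m$.

\noindent (iii). A graded module is \emph{balanced with center} $c$ if it is a direct sum of strings, each of which has either center $c$ or length $p$.
\end{defn}

\begin{rem}\label{summand}
Strings are indecomposable. By the Krull--Schmidt theorem, a direct summand of a balanced module is therefore balanced with the same center.
\end{rem}

The next lemma is a graded version of the Clebsch--Gordan rule for Jordan blocks in characteristic $p$ (\cite{Gre}). We include a proof in order to keep track of the degrees.

\begin{lem}\label{sym}
Let $V$ be a direct sum of strings with center $c$, and let $1\leq\ell<p$. Then $\Sym^\ell V$ is balanced with center $\ell c$.
\end{lem}

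\begin{proof}
After shifting degrees we may take $c=0$. Let $J_m$ be the string of length $m$ and center $0$, and put $J_0=0$. We claim that
\begin{equation}\label{CG}
J_2\otimes J_m\simeq J_{m+1}\oplus J_{m-1}\quad\text{for } 1\leq m<p.
\end{equation}
Let $e_0,e_1$ and $f_0,\dots,f_{m-1}$ be the given bases, and put
\[
g=e_0\otimes f_0,\qquad h=(m-1)e_1\otimes f_0-e_0\otimes f_1.
\]
By induction on $j\geq 0$,
\begin{align*}
N^{j+1}g&=(j+1)\,e_1\otimes f_j+e_0\otimes f_{j+1},\\
N^jh&=(m-1-j)\,e_1\otimes f_j-e_0\otimes f_{j+1}.
\end{align*}
Thus $N^{m+1}g=0$ and $N^{m-1}h=0$. The sum of the two displayed vectors is $m\,e_1\otimes f_j$, and $m$ is invertible in $k$. Hence the $2m$ vectors $g,\dots,N^mg,h,\dots,N^{m-2}h$ span $J_2\otimes J_m$, and so form a basis. Both strings have center $0$, which proves (\ref{CG}).

In $J_2\otimes J_p$, the vectors $N^{p-1}(e_0\otimes f_0)$ and $N^{p-1}(e_1\otimes f_0)$ are non--zero and have different degrees. So $J_2\otimes J_p$ is a sum of two strings of length $p$. Together with (\ref{CG}), this shows by induction that every tensor power of $J_2$ is balanced with center $0$.

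By (\ref{CG}) again, $J_m$ is a direct summand of $J_2^{\otimes(m-1)}$ for $1\leq m\leq p$. It follows from (\ref{summand}) that $V^{\otimes\ell}$ is balanced with center $0$. Since $\ell<p$, the module $\Sym^\ell V$ is a direct summand of it.
\end{proof}

\begin{lem}\label{exact}
Let $M$ be balanced with center $c$, and let $1\leq s<p$. Suppose that $b\in M$ is homogeneous of degree less than $c-\frac{p-s-1}{2}$ and that $N^{p-s}b=0$. Then $b=N^sg$ for a homogeneous element $g\in M$.
\end{lem}

\begin{proof}
We may assume that $M$ is a single string. If it has length $p$, the kernel of $N^{p-s}$ is the image of $N^s$. Otherwise $M$ has center $c$ and some length $m$. Put $q=\min(m,p-s)$. The kernel of $N^{p-s}$ is spanned by the last $q$ basis vectors, and their degrees are at least
\[
c+\frac{m-1}{2}-(q-1)\ \geq\ c-\frac{q-1}{2}\ \geq\ c-\frac{p-s-1}{2}.
\]
Hence $b=0$ in this case.
\end{proof}

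\section{Construction of the coordinates}

\begin{thm}\label{normalform}
Let $\sigma$ be a $k$--algebra automorphism of $R$ with $\sigma^p=1$. Let $s_1,\dots,s_r$ be the sizes of the Jordan blocks of $\sigma$ on $\m/\m^2$, and suppose that all of them are less than $p$. Then there exist $u_1,\dots,u_r\in\m$ such that:

\noindent {\rm (i).} The elements $x_{a,i}=\delta^iu_a$, for $1\leq a\leq r$ and $0\leq i<s_a$, form a regular system of parameters.

\noindent {\rm (ii).} These coordinates are adapted to $\sigma$ for the weights
\begin{equation}\label{weights}
\wt(x_{a,i})=\frac{p+1-s_a}{2}+i.
\end{equation}
\end{thm}

The weights (\ref{weights}) place the center of every Jordan block at $p/2$. We remove the unwanted terms order by order, as in the Poincar\'e--Dulac normal form for vector fields. Here it is the identity $\delta^p=\sigma^p-1=0$ which makes the equations solvable.

\begin{proof}
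Call $(u_1,\dots,u_r)$ a \emph{frame} if it satisfies (i) and $\delta^{s_a}u_a\in\m^2$ for all $a$. Frames exist, since we may lift generators of the Jordan blocks. Given a frame, let $F^t\subset R$ be the ideal of series of weight at least $t$ for the weights (\ref{weights}), and put
\begin{equation}
t_a=\frac{p+1+s_a}{2}=\wt(x_{a,s_a-1})+1.
\end{equation}
We have $\delta x_{a,i}=x_{a,i+1}$ for $i<s_a-1$. So (ii) says exactly that $\delta^{s_a}u_a\in F^{t_a}$ for all $a$.

Say that a frame has \emph{order} $\ell$ if
\begin{equation}
\delta^{s_a}u_a\in(F^{t_a}\cap\m^2)+\m^\ell\quad\text{for all } a.
\end{equation}
Every frame has order $2$. Since $s_a\leq p-1$, all weights are at least $1$ and $t_a\leq p$. Therefore $\m^p\subset F^{t_a}$, and a frame of order $p$ satisfies (ii). It remains to turn a frame of order $\ell$, where $2\leq\ell<p$, into one of order $\ell+1$. Fix such a frame and set
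\begin{equation}
E^t=(F^t\cap\m^2)+\m^{\ell+1}.
\end{equation}

\begin{lem}\label{stable}
{\rm (i).} We have $\delta(E^t)\subset E^{t+1}$ for all $t$.

\noindent {\rm (ii).} If each $u_a$ is changed by an element of $\m^\ell$, the result is a frame which defines the same ideals $E^t$.
\end{lem}

\begin{proof}
As a vector space, $E^t$ is spanned by $\m^{\ell+1}$ and the monomials of weight at least $t$ which have at least two factors. Because the frame has order $\ell$, each coordinate $x$ satisfies
\[
\sigma x=x+y+z,\qquad y\in F^{\wt(x)+1}\cap\m,\quad z\in\m^\ell.
\]
Apply $\sigma$ to one of the spanning monomials and expand. A term involving some $z$ has at least one further factor in $\m$, so it lies in $\m^{\ell+1}$. Every other term, apart from the monomial itself, involves some $y$ and lies in $F^{t+1}\cap\m^2$. This proves (i).

In (ii), the elements $\delta^iu_a$ change by elements of $\m^\ell\subset\m^2$, so we still have a frame. A monomial with at least two factors changes by an element of $\m^{\ell+1}$, so $E^t$ is unchanged.
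\end{proof}

Let $V=\m/\m^2$, graded by the weights (\ref{weights}), with $N$ the operator induced by $\delta$. It is a sum of strings with center $p/2$. By (\ref{sym}), the graded module
\[
M=\m^\ell/\m^{\ell+1}=\Sym^\ell V
\]
is balanced with center $\ell p/2\geq p$. Write $M_{\geq t}$ for the sum of its components of degree at least $t$. The automorphism $\sigma$ acts on $M$ as $\Sym^\ell(1+N)$. Hence on $M$ the operator $\delta$ is the sum of $N$ and of operators which raise the degree by at least $2$.

\begin{lem}\label{solve}
Let $s=s_a$ and $t=t_a$. If $b\in M$ satisfies $\delta^{p-s}b\in M_{\geq t+p-s}$, then $b\in\delta^sM+M_{\geq t}$.
\end{lem}

\begin{proof}
Suppose that the lowest non--zero component $b_\tau$ of $b$ has degree $\tau<t$. The component of $\delta^{p-s}b$ in degree $\tau+p-s$ is $N^{p-s}b_\tau$, so $N^{p-s}b_\tau=0$. Moreover,
\[
\tau<t=p-\frac{p-s-1}{2}\leq\frac{\ell p}{2}-\frac{p-s-1}{2}.
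\]
By (\ref{exact}), $b_\tau=N^sg$ with $g$ homogeneous of degree $\tau-s$. The element $b-\delta^sg$ has only components of degree greater than $\tau$. It satisfies the same hypothesis as $b$, because $\delta^p=0$. Only finitely many degrees occur in $M$, so repeating this step leads to an element of $M_{\geq t}$.
\end{proof}

To finish the proof of (\ref{normalform}), fix $a$, put $s=s_a$ and $t=t_a$, and write
\[
\delta^su_a=Q+B,\qquad Q\in F^t\cap\m^2,\quad B\in\m^\ell.
\]
Since $\delta^pu_a=0$, we obtain from (\ref{stable} (i)) that
\[
\delta^{p-s}B=-\delta^{p-s}Q\in E^{t+p-s}\cap\m^\ell.
\]
These ideals are generated by monomials, so the image of their intersection in $M$ is $M_{\geq t+p-s}$. By (\ref{solve}) there is an element $g_a\in\m^\ell$ with $B-\delta^sg_a\in E^t$. Then
\[
\delta^{s_a}(u_a-g_a)\in E^{t_a}.
\]
By (\ref{stable} (ii)), the elements $u_a-g_a$ form a frame of order $\ell+1$.
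\end{proof}

\section{Tameness of liftable actions}

We keep the notation $\Lambda$ and $e$ of section 2.

\begin{thm}\label{main}
Let $\sigma$ be a $k$--algebra automorphism of $R$ of order $p$, and let $s$ be the size of its largest Jordan block on $\m/\m^2$.

\noindent {\rm (i).} If $\sigma$ lifts to $W_2$, then $s\geq p-3$. In particular $d\geq p-3$.

\noindent {\rm (ii).} For every $d\geq p-3$, there is an action of $\Z/p$ on a smooth $\Z$--scheme of relative dimension $d$ which is faithful on the fiber over $k$ and has a fixed $k$--point with $s=p-3$.

\noindent {\rm (iii).} If $\sigma$ lifts to $\Lambda$, then $2es\geq p-1$.
\end{thm}

\begin{proof}
For (i) we may assume that $s<p$. The largest of the weights (\ref{weights}) is $w=(p+s-1)/2$. By (\ref{normalform}), and by (\ref{obstruction}) with $e=1$, we have $(p+s+1)/2\geq p-1$. That is, $s\geq p-3$.

For (ii), it is enough to treat $d=p-3$ and then multiply by an affine space with trivial action. The moduli space $M_{0,p}$ of $p$ distinct ordered points on $\mathbb P^1$ is smooth over $\Z$ of relative dimension $p-3$. Let $\Z/p$ permute the points cyclically. In characteristic $p$, the configuration $(0,1,\dots,p-1)$ gives a fixed point, since the translation $z\mapsto z+1$ induces the cyclic permutation. The tangent space at this point is the cokernel of
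\begin{equation}
H^0(\mathbb P^1_k,T_{\mathbb P^1})\longrightarrow\bigoplus_{i\in\mathbb F_p}T_i\mathbb P^1.
\end{equation}
Using $\partial/\partial z$, we identify it with the space of functions $\mathbb F_p\rightarrow k$ modulo polynomials of degree at most $2$, with $\Z/p$ acting by translation. This is a quotient of the regular representation, so it is a single Jordan block, of size $p-3$. Since $p-3\geq 2$, the action over $k$ is faithful.

For (iii), take any frame as in the proof of (\ref{normalform}), now allowing blocks of size $p$, and give $x_{a,i}$ the weight $s+i$. The element $\delta^{s_a}u_a\in\m^2$ has weight at least $2s\geq s+s_a$, so these coordinates are adapted. Apply (\ref{obstruction}) with $w=2s-1$.
\end{proof}

\begin{rem}
Equality holds in (iii) for $s=1$ and $\mc O=W(k)[\zeta+\zeta^{-1}]$, where $e=(p-1)/2$. An example is the action on $\mathbb P^1_{\mc O}$ of the companion matrix of $T^2-(\zeta+\zeta^{-1})T+1$ (compare \cite{B-M}).
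\end{rem}

\begin{cor}\label{global}
Let a finite group $G$ act on a smooth separated $W_2$--scheme $\widetilde X$. Suppose that $X=\widetilde X\otimes k$ is connected of dimension $d$ and that $G$ acts faithfully on $X$.

\noindent {\rm (i).} For every $x\in X(k)$, the stabilizer $G_x$ acts faithfully on $T_xX$.

\noindent {\rm (ii).} If $d<p-3$, the action is tame.

\noindent {\rm (iii).} If $d<p-3$ and $X$ is projective, the order of a Sylow $p$--subgroup of $G$ divides $\chi(X,\mc O_X)$ and every Chern number of $X$.
\end{cor}

\begin{proof}
The completed local ring of $\widetilde X$ at $x$ is a power series ring over $W_2$, and $G_x$ acts faithfully on its reduction. By (\ref{main} (i)), an element of order $p$ in $G_x$ has a Jordan block of size at least $p-3\geq2$ on $T_xX$. This gives (ii), and shows that the kernel of the action of $G_x$ on $T_xX$ has order prime to $p$. Averaging over this kernel produces a regular system of parameters which it fixes, so the kernel is trivial. In (iii), a Sylow $p$--subgroup $P$ acts freely by (ii). Thus $X\rightarrow X/P$ is \'etale of degree $|P|$. Chern numbers are multiplicative in \'etale covers, and by Riemann--Roch so is $\chi(\mc O)$.
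\end{proof}

\begin{rem}
A smooth separated Deligne--Mumford stack of finite type over $W_2$ is \'etale locally the quotient stack of a smooth $W_2$--scheme by a finite group (\cite{A-V}, 2.2.3). In relative dimension less than $p-3$, a stabilizer element of order $p$ acts trivially on the special fiber of such a chart near its fixed point, by (\ref{main} (i)). So the stack is tame as soon as the generic stabilizers of its special fiber have order prime to $p$.
\end{rem}

\section{Kodaira vanishing for quotient singularities}

Let $Y/k$ be a normal projective variety of dimension $d$ with smooth locus $Y^\circ$. Suppose that $Y$ has an \'etale cover by quotients $U/G$, where $U$ is smooth and affine, and $G$ is a finite group acting freely outside a closed subset of codimension at least $3$. We make no assumption on the order of $G$.

\begin{thm}\label{kodaira}
Suppose that $d<p-3$, and let $A$ be an ample invertible sheaf on $Y$.

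\noindent {\rm (i).} If $Y^\circ$ has a smooth lifting to $W_2$, then the actions of the groups $G$ are tame, $Y$ is Cohen--Macaulay, and
\begin{equation}
H^j(Y,A^{-1})=0\quad\text{for } j<d.
\end{equation}

\noindent {\rm (ii).} Let $f:X\rightarrow Y$ be a birational morphism from a smooth projective variety which has a smooth lifting to $W_2$. Then
\begin{equation}
H^j(X,f^*A^{-1})=0\quad\text{for } j<d.
\end{equation}
\end{thm}

In (ii), the exceptional locus of $f$ is not required to lift.

\begin{proof}
For (i) we first extend the lifting to the charts, by the depth argument of (\cite{Sch}). Let $U$ be smooth and affine, and let $U^\circ\subset U$ be an open subset, with complement of codimension at least $3$, equipped with an \'etale map to $Y^\circ$. This map lifts uniquely to an \'etale map from a smooth $W_2$--scheme $\widetilde U^\circ$ to the given lifting of $Y^\circ$. We have $H^0(U^\circ,\mc O)=H^0(U,\mc O)$ and $H^1(U^\circ,\mc O)=0$, so there is an exact sequence
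\begin{equation}
0\longrightarrow H^0(U,\mc O)\stackrel{p}{\longrightarrow}H^0(\widetilde U^\circ,\mc O)\longrightarrow H^0(U,\mc O)\longrightarrow0.
\end{equation}
Hence $\widetilde U=\Sp H^0(\widetilde U^\circ,\mc O)$ is a smooth lifting of $U$, and it is functorial in the data. Apply this to a chart $U/G$, with $U^\circ$ the free locus. The action of $G$ lifts to $\widetilde U$, so it is tame by (\ref{main} (i)). Thus $Y$ is \'etale locally the quotient of a smooth variety by a group of order prime to $p$, and in particular it is Cohen--Macaulay.

Let $\pi:\mc Y\rightarrow Y$ be the canonical stack of $Y$ (\cite{Vis}, 2.8, and \cite{Sat} for positive characteristic). It is a smooth proper tame Deligne--Mumford stack with coarse space $Y$, and $\pi$ is an isomorphism over $Y^\circ$, whose complement has codimension at least $3$. Choose a presentation of $\mc Y$ by an \'etale groupoid in affine schemes, and apply the construction $U\mapsto\widetilde U$ to it. A morphism of smooth $W_2$--schemes is \'etale, or an isomorphism, if its reduction is. So the result is again an \'etale groupoid, and it defines a smooth lifting of $\mc Y$.

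We now follow the proof of Kodaira vanishing for stacks in (\cite{M-O}, 2.1). That theorem assumes that $\pi$ is flat, which need not hold here. Let $L$ be an invertible sheaf on $\mc Y$, and let $j<p$. Since $\mc Y$ lifts to $W_2$, the theorem of Deligne, Illusie and Raynaud (\cite{D-I}, 2.1 and 2.9, and \cite{Sat}, section 1, for stacks) gives the implication
\begin{equation}\label{DI}
\bigoplus_{a+b=j}H^b(\mc Y,\Omega^a_{\mc Y}\otimes L^{p})=0\quad\Longrightarrow\quad\bigoplus_{a+b=j}H^b(\mc Y,\Omega^a_{\mc Y}\otimes L)=0.
\end{equation}
By tameness, $\pi_*$ is exact. Also by tameness, $\pi_*\Omega^a_{\mc Y}$ is \'etale locally a direct summand of the direct image of $\Omega^a_U$ under a finite map from a smooth chart $U$. It therefore has depth $d$ at every closed point. By (\cite{SGA2}, XII.1.4),
\[
H^b(\mc Y,\Omega^a_{\mc Y}\otimes\pi^*A^{-l})=H^b(Y,\pi_*\Omega^a_{\mc Y}\otimes A^{-l})=0
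\]
for $b<d$ and all large $l$. Take $l$ to be a power of $p$ and apply (\ref{DI}) repeatedly. This gives $H^j(Y,A^{-1})=H^j(\mc Y,\pi^*A^{-1})=0$ for $j<d$.

For (ii) we use the following theorem of Chatzistamatiou and R\"ulling (\cite{C-R}). If $f$ is a proper birational morphism from a smooth variety to the quotient of a smooth variety by a finite group of order prime to $p$, then $Rf_*\mc O=\mc O$. Applied over $Y^\circ$, it gives $R^1f_*\mc O_X=0$ there. So if $\widetilde X$ lifts $X$, the sheaf $f_*\mc O_{\widetilde X}$ defines a flat, hence smooth, lifting of $Y^\circ$. By (i), the theorem now applies \'etale locally on all of $Y$. Therefore $H^j(X,f^*A^{-1})=H^j(Y,A^{-1})=0$ for $j<d$.
\end{proof}

\begin{rem}
For every $p\geq7$, all three conclusions of (\ref{kodaira} (i)) fail in dimension $p-3$. Let $G=\Z/p$ and $Y=\overline M_{0,p}/G$ over $k$. If a stable curve is fixed by $G$, then $G$ fixes a vertex of its dual tree. The special points of that component divide the markings into at least three parts, and this partition is invariant under a $p$--cycle. So the parts are singletons and the curve is smooth. An automorphism of $\mathbb P^1_k$ of order $p$ is conjugate to a translation, so the point $x$ in the proof of (\ref{main} (ii)) is the only fixed point. Its complement in $\overline M_{0,p}\otimes W_2$ carries a free action, and the quotient lifts $Y-\{y\}$, where $y$ is the image of $x$.

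Let $\Sp(S)$ be an invariant affine neighborhood of $x$. The element $1\in S$ has trace $0$, and it does not lie in $(\sigma-1)S$, whose elements vanish at $x$. Hence $H^1(G,S)\neq0$. By the Hochschild--Serre spectral sequence, this group injects into
\[
H^1(\Sp(S^G)-\{y\},\mc O)=H^2_y(\mc O_Y).
\]
Thus $Y$ has depth $2<p-3$ at $y$. By duality, $H^2(Y,A^{-l})\neq0$ for $A$ ample and $l$ large.
\end{rem}

\begin{rem}
Kodaira vanishing holds for all nef and big invertible sheaves on a smooth projective surface which lifts to $W_2$ (\cite{D-I}, 2.8). To our knowledge the corresponding statement in dimensions $3\leq d\leq p$ is open, and we do not settle it. Resolutions of wild quotient singularities are a known source of failures of Grauert--Riemenschneider vanishing (\cite{BBK}), and so of vanishing for nef and big sheaves. Theorem (\ref{kodaira} (ii)) shows that when $d<p-3$ and the actions are free in codimension $2$, they give no counterexample which lifts to $W_2$.
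\end{rem}

\end{document}
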